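\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\Bl}{\mathfrak B}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hol}{Hol}

\begin{document}

\title[Approximation numbers of generalized Hilbert operators]{Approximation numbers of generalized Hilbert operators on $BMOA$ and the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h_\mu$ be the Hankel matrix of moments of a positive measure $\mu$ on $[0,1)$. Girela and Merch\'an showed that it maps the Bloch space, or $BMOA$, into $BMOA$ exactly when $\log\frac2{1-t}\,d\mu(t)$ is a Carleson measure. We prove that, for every $n$, the distance from $\h_\mu$ to the operators of rank at most $n$ is comparable, with absolute constants, to the least Carleson norm of
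$$|B(t)|^2\log\frac{e}{1-|tB(t)|^2}\,d\mu(t),$$
where $B$ runs over the Blaschke products of degree at most $n$. The known criteria for boundedness and compactness correspond to $n=0$ and $n\to\infty$. We describe the measures for which these distances are $p$-summable, $0<p<\infty$. We also obtain a theorem of Adamjan--Arov--Krein type for all bounded Hankel matrices on $BMOA$, with no positivity assumption.
\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the unit disc, $\hol(\D)$ for the space of analytic functions on it with the topology of locally uniform convergence, and $\|\cdot\|_p$ for the norm of the Hardy space $H^p$. The book \cite{Gar} is our reference for Hardy spaces, Carleson measures and $BMOA$.

A sequence $\eta=\{\eta_n\}_{n\ge0}$ determines a Hankel matrix, which acts formally on $f(z)=\sum\widehat f(k)z^k$ by
$$\h_\eta(f)(z)=\sum_{n=0}^\infty\Big(\sum_{k=0}^\infty\eta_{n+k}\widehat f(k)\Big)z^n.$$
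When $\eta_n=\int t^n\,d\mu(t)$ for a positive Borel measure $\mu$ on $[0,1)$, this is the generalized Hilbert operator $\h_\mu$. Lebesgue measure gives the Hilbert matrix. The action of $\h_\mu$ on Hardy spaces was studied by Widom \cite{Wi}, by Galanopoulos and Pel\'aez \cite{GP}, and by Chatzifountas, Girela and Pel\'aez \cite{CGP}. Their results are expressed through Carleson measures.

For an arc $I\subset\partial\D$ of normalized length $|I|$, let $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$. A positive measure $\sigma$ on $\D$ is a \emph{Carleson measure} if $\N(\sigma)=\sup_I\sigma(S(I))/|I|$ is finite. If $\sigma$ is carried by $[0,1)$, then $\N(\sigma)=\sup_t\sigma([t,1))/(1-t)$. Put
$$\varphi_a(z)=\frac{a-z}{1-\bar az},\qquad k_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az}.$$
By Carleson's theorem, $\N(\sigma)$ is comparable to $\sup_a\int|k_a|^2d\sigma$, and also to the best constant in $\int|g|^pd\sigma\le C\|g\|_p^p$, for $p=1,2$.

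We work with two conformally invariant spaces, the Bloch space $\B$ and its subspace $BMOA$. Their norms are
$$\|f\|_\B=|f(0)|+\sup_{z\in\D}(1-|z|^2)|f'(z)|,\qquad \|f\|_{BMOA}=|f(0)|+\|f\|_\star,$$
where $\|f\|_\star=\sup_a\|(f-f(a))k_a\|_2$. We set $\rho(z,w)=|\varphi_z(w)|$ and $\beta=\log\frac{1+\rho}{1-\rho}$. Then $|f(z)-f(w)|\le\|f\|_\B\,\beta(z,w)$.

The following is the main result of Girela and Merch\'an \cite{GM1}, in the form which it takes after their later paper \cite{GM2}.

\begin{other}\label{GM}
Let $\mu$ be a positive Borel measure on $[0,1)$ and $X,Y\in\{BMOA,\B\}$. Then $\h_\mu$ is bounded from $X$ into $Y$ if and only if $d\nu(t)=\log\frac2{1-t}\,d\mu(t)$ is a Carleson measure. In that case $\h_\mu(f)(z)=\int\frac{f(t)}{1-tz}\,d\mu(t)$ for all $f\in\B$.
\end{other}

Further spaces were added in \cite{GM2, Me}, and Li and Zhou \cite{LZ} estimated the essential norm. For a general sequence $\eta$, boundedness on $H^1$ and on $BMOA$ is equivalent to a logarithmic mean oscillation condition. This is due to Janson, Peetre and Semmes \cite{JPS}, Tolokonnikov, and Cima and Stegenga; see \cite{PV}, where compactness is also characterized.

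Our aim is to determine how well these operators can be approximated by operators of each given rank. For a bounded operator $T:X\to Y$ and $n\ge0$, the \emph{approximation}, \emph{Gelfand} and \emph{Kolmogorov numbers} are
\begin{gather*}
a_n(T)=\inf_{\operatorname{rank}K\le n}\|T-K\|,\qquad c_n(T)=\inf_{\operatorname{codim}V\le n}\|T|_V\|,\\
d_n(T)=\inf_{\dim L\le n}\ \sup_{\|f\|_X\le1}\dist(Tf,L),
\end{gather*}
where $V\subset X$ and $L\subset Y$ are closed subspaces. All three equal $\|T\|$ for $n=0$, and $c_n,d_n\le a_n$. On $H^2$ they are the singular numbers, and the theorem of Adamjan, Arov and Krein \cite{AAK} says that for a Hankel matrix one may take $V=BH^2$, with $B$ a finite Blaschke product. Versions for weighted Hilbert spaces and for other pairs of Hardy spaces appear in \cite{TV, BS}. The case of positive measures with compact support in $(-1,1)$ is studied in \cite{BPS}. We know of no such result for operators acting on $BMOA$ or $\B$, where multiplication by $B$ is not uniformly bounded and the norm of a Hankel matrix is not comparable to its norm on $H^2$.

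In Section~\ref{sec2} we find the exact order of all three sequences for every operator in Theorem~\ref{GM}. In Section~\ref{sec3} we do the same for the Gelfand numbers of an arbitrary Hankel matrix on $BMOA$. In that generality we determine the other two sequences only up to a fixed dilation of the index.

Throughout, $dA$ is normalized area measure. The letters $C,c$ stand for positive constants which may change from line to line. We write $P\lesssim Q$ for $P\le CQ$, and $P\asymp Q$ if also $Q\lesssim P$. Constants are absolute unless a dependence is indicated. In particular, they never depend on $n$, $\mu$ or $\eta$.

\section{The operator $\h_\mu$ on $BMOA$ and the Bloch space}\label{sec2}

Let $\Bl_n$ be the set of Blaschke products of degree at most $n$, unimodular constants included. It is compact in $\hol(\D)$. Define
$$\ell_B(z)=\log\frac{e}{1-|zB(z)|^2},\qquad \N_n(\mu)=\inf_{B\in\Bl_n}\N\big(|B|^2\ell_B\,d\mu\big).$$
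The infimum is attained, by Fatou's lemma. Here is our main result.

\begin{theorem}\label{main}
Let $\mu$ be a positive Borel measure on $[0,1)$ and $X,Y\in\{BMOA,\B\}$. If $\h_\mu:X\to Y$ is bounded, then
$$a_n(\h_\mu)\asymp c_n(\h_\mu)\asymp d_n(\h_\mu)\asymp\N_n(\mu),\qquad n=0,1,2,\dots$$
\end{theorem}

For each fixed $B$ we have $|B(t)|^2\ell_B(t)\sim\log\frac2{1-t}$ as $t\to1$. Hence every $\N_n(\mu)$ is infinite when $\h_\mu$ is unbounded. For $n=0$ the theorem reads $\|\h_\mu\|\asymp\N(\nu)$, which is the quantitative form of Theorem~\ref{GM}. The same asymptotic relation and the choice $B=z^n$ give
$$\lim_{n\to\infty}\N_n(\mu)\asymp\limsup_{t\to1}\frac{\nu([t,1))}{1-t}.$$
Since the essential norm lies between $\lim c_n$ and $\lim a_n$, it is comparable to this quantity, as in \cite{LZ}.

Theorem~\ref{main} leads to an explicit counterpart of the Schatten class criteria on $H^2$, for which see \cite{Pe}. For $j\ge1$ let $J_j=[1-2^{1-j},1-2^{-j})$ and $m_j=2^j\mu(J_j)$. Let $\mathcal I$ be the family of the sets $\{k2^l,\dots,(k+1)2^l-1\}$ with $k\ge1$, $l\ge0$.

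\begin{theorem}\label{lp}
Let $\mu,X,Y$ be as in Theorem~\ref{main} and $0<p<\infty$. With constants depending only on $p$,
$$\sum_{n=0}^\infty a_n(\h_\mu)^p\asymp\sum_{I\in\mathcal I}\Big(\#I\,\max_{j\in I}m_j\Big)^p.$$
\end{theorem}

For $p>1$, summation of a geometric series shows that the right side is comparable to $\sum_k\big(2^k\max_{2^k\le j<2^{k+1}}m_j\big)^p$.

\medskip
Our lower estimates use the Borsuk--Ulam theorem together with Pick interpolation, an idea of Fisher and Micchelli \cite{FM}. We need the following result \cite[Chapter~I, \S2]{Gar}.

\begin{other}\label{Pick}
Let $z_0,\dots,z_n\in\D$ be distinct and $x\in\C^{n+1}$. There is a unique $\Phi_x\in H^\infty$ of least norm with $\Phi_x(z_j)=x_j$ for all $j$. It is a constant multiple of an element of $\Bl_n$.
\end{other}

The function $x\mapsto\|\Phi_x\|_\infty$ is a norm. By uniqueness and normal families, $x\mapsto\Phi_x$ is odd and continuous into $\hol(\D)$. Fix the points $z_j$, let $\mathbb S$ be the unit sphere of $\C^{n+1}$, and put $B_x=\Phi_x/\|\Phi_x\|_\infty\in\Bl_n$ for $x\in\mathbb S$.

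\begin{lemma}\label{Borsuk}
Let $X,Y\in\{BMOA,\B\}$, and let $\h$ be a Hankel matrix which is bounded on $H^2$ and from $X$ into $Y$. Let $x\mapsto G_x$ be an odd continuous map from $\mathbb S$ into $\hol(\D)$ with $\|G_x\|_\infty\le1$. Set
$$f_x=B_x\log\frac{e}{1-zB_xG_x}.$$
Then $\|f_x\|_{BMOA}\lesssim1$ for all $x$, and $\|\h f_x\|_Y\lesssim\min\{c_n(\h),d_n(\h)\}$ for some $x$.
\end{lemma}

\begin{proof}
For an inner function $B$ and $h\in H^2$,
\begin{equation}\label{Garsia}
\|(Bh-B(a)h(a))k_a\|_2^2=\|(h-h(a))k_a\|_2^2+|h(a)|^2(1-|B(a)|^2).
\end{equation}
Write $f_x=B_xh$. Then $h(0)=1$ and $|h|\le1+\log\frac1{1-|zB_x|}$. By subordination, $\|h\|_\star\le\|\log(1-z)\|_\star$. The first assertion follows from \eqref{Garsia}.

For $0<r<1$ put $f_{x,r}(z)=f_x(rz)$. The map $x\mapsto f_{x,r}$ is odd and norm continuous into $X$, and $\|f_{x,r}\|_X\le C$. If $\delta>c_n$, then $\|\h|_V\|<\delta$ on the kernel $V$ of some bounded linear map $X\to\C^n$. By the Borsuk--Ulam theorem, some $f_{x,r}$ lies in $V$.

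If $\delta>d_n$, a partition of unity gives a continuous map $v$ from $\mathbb S$ into a subspace of dimension at most $n$ with $\|\h f_{x,r}-v(x)\|_Y<C\delta$. The odd map $(v(x)-v(-x))/2$ has the same property, and it vanishes somewhere.

In both cases $\|\h f_{x,r}\|_Y\le C\delta$ for some $x=x(r,\delta)$. Let $r\to1$ and $\delta\downarrow\min\{c_n,d_n\}$ along a sequence for which $x(r,\delta)$ has a limit $x$. The corresponding functions tend to $f_x$ weakly in $H^2$, so their images tend to $\h f_x$ weakly in $H^2$. The norm of $Y$ is lower semicontinuous for this convergence.
\end{proof}

In the next two lemmas we pass to the strip $\Pi=\{\zeta=x+iy:|y|<\pi/2\}$ by $z=\tanh(\zeta/2)$. The metric $\beta$ becomes $|d\zeta|/\cos y$. Up to a unimodular constant, the Blaschke factor with zero $\omega=\xi+i\theta$ becomes $b_\omega(\zeta)=(e^\zeta-e^\omega)/(e^\zeta+e^{\bar\omega})$, and
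\begin{equation}\label{strip}
|b_\omega'(\zeta)|=\frac{1-|b_\omega(\zeta)|^2}{2\cos y}=\frac{\cos\theta}{\cosh(x-\xi)+\cos(y+\theta)}.
\end{equation}

\begin{lemma}\label{damp}
Let $B\in\Bl_n$. There are $\widetilde B\in\Bl_n$ and a rational function $F$ with $\|F\|_\infty\le1$ such that $\N(|F'|\,dA)\lesssim1$ and
$$|\widetilde B|\le|B|,\qquad BF\ge|\widetilde B|^2\qquad\text{on }(-1,1).$$
If the zeros of $B$ are real, then $\N(|B'|\,dA)\lesssim1$.
\end{lemma}

\begin{proof}
We may assume that $B=\prod b_{\omega_j}$, where $\omega_j=\xi_j+i\theta_j$. Take $\widetilde B=\prod b_{\xi_j}$ and $F=\prod F_j$, with
$$F_j=b_{\bar\omega_j}\ \text{ if }\cos\theta_j>\tfrac12,\qquad F_j=\tfrac12(1+b_{\xi_j}^2)\,b_{\bar\omega_j}\ \text{ otherwise}.$$
For real zeros $F=B$, so the last assertion is a particular case. On the real axis, with $\chi=\cosh(x-\xi_j)$ and $\kappa=\cos\theta_j$,
$$b_{\omega_j}b_{\bar\omega_j}=|b_{\omega_j}|^2=\frac{\chi-\kappa}{\chi+\kappa},\qquad b_{\xi_j}^2=\frac{\chi-1}{\chi+1},\qquad\frac{1+b_{\xi_j}^2}2=\frac{\chi}{\chi+1}.$$
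The two pointwise inequalities follow, because $\chi(\chi-\kappa)\ge(\chi-1)(\chi+\kappa)$ when $\kappa\le1/2$.

Since $|k_a|^2=|\varphi_a'|$, it remains to bound $\iint_\Pi|F'||b_\omega'|\,dx\,dy$ uniformly in $\omega=\xi+i\theta$. Fix an integer $m$. Let $R=\{\zeta\in\Pi:m\le x\le m+1\}$, $e_j=e^{-|\xi_j-m|}$ and $s=\sum e_j$. Call $j$ exceptional if $\cos\theta_j\le1/2$ and $|\xi_j-m|\le2$, and let $k$ be the number of such indices.

By \eqref{strip}, on $R$ we have $1-|F_j|\gtrsim e_j\cos y$ for all $j$, and $|F_j'|\lesssim e_j$ if $j$ is not exceptional. If $j$ is exceptional, $b_{\xi_j}(R)$ lies in a fixed compact subset of $\overline\D\setminus\{\pm1\}$, so $|F_j|\le q<1$ on $R$ with an absolute $q$. The product rule gives
$$|F'|\lesssim se^{-cs\cos y}+q^{k-1}\sum_{j\text{ exceptional}}|F_j'|\qquad\text{on }R.$$
The integral of the first term over $|y|<\pi/2$ is bounded. The second term is bounded in $L^2(R)$, since $\|F_j'\|_{L^2(\Pi)}\le2\sqrt\pi$ and $kq^{k-1}\lesssim1$. Finally,
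$$\sup_y\int_m^{m+1}|b_\omega'(x+iy)|\,dx+\|b_\omega'\|_{L^2(R)}\lesssim e^{-|\xi-m|}.$$
For $|\xi-m|>2$ this follows from \eqref{strip}. Otherwise, use that $b_\omega$ is univalent and maps horizontal lines onto circular arcs or segments in $\D$. Hence $\iint_R|F'||b_\omega'|\lesssim e^{-|\xi-m|}$, and we sum over $m$.
\end{proof}

\begin{lemma}\label{real}
Let $B$ be a nonconstant finite Blaschke product with zeros in $[0,1)$.
\begin{itemize}
\item[(i)] For $0<\delta<1$ and $z\in\D$ there is $z'\in\D$ with $|B(z')|\le\delta$ and
$$\beta(z,z')\le C(\delta)+\log\frac1{1-|B(z)|^2}.$$
If $z\in[0,1)$, then $z'$ can be taken in $[0,1)$.
\item[(ii)] If $f\in\B$ and $f/B$ is analytic, then $|f|\lesssim\|f\|_\B$ on $\{|B|\le1/2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the strip, let $\xi_j$ be the zeros and put $Q(\zeta)=\cos y\sum_je^{-|x-\xi_j|}$. By \eqref{strip}, $1-|B|^2\le4Q$ and $|B|^2\le e^{-Q}$. At the given point, either the zeros $\xi_j\ge x$ or the zeros $\xi_j\le x$ contribute at least half of $Q$. Move with unit hyperbolic speed, first vertically to the real axis and then horizontally towards those zeros. Stop if a zero is reached.

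At distance $h$ from the axis, $\cos y=1/\cosh h$. So at time $T$ the contribution of the chosen zeros has been multiplied by at least $e^T/2$, and $Q\ge e^T(1-|B(z)|^2)/16$. Within the stated time we therefore reach a zero or a point where $Q\ge2\log(1/\delta)$.

(ii) Let $\|f\|_\B\le1$, and let $M$ be the maximum of $|f|$ on the compact set $\{|B|\le1/2\}$. By (i), $|f|\le M+C$ on $\{|B|\le3/4\}$. The maximum principle for $f/B$ on this set gives $M\le\frac23(M+C)$.
\end{proof}

We shall use the Adamjan--Arov--Krein theorem \cite{AAK}, \cite[Chapter~4]{Pe} in the following special case.

\begin{other}\label{AAK}
Let $\tau$ be a finite positive measure with compact support in $[0,1)$. Let $s$ be the $(n+1)$st largest eigenvalue of the positive compact operator $\h_\tau$ on $H^2$, whose quadratic form is $\int|u|^2d\tau$. Then there is $B\in\Bl_n$ with $|\int Bg\,d\tau|\le s\|g\|_1$ for all $g\in H^1$.
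\end{other}

Given $B\in\Bl_n$, let $B^+$ be obtained by replacing each zero $a$ by $\max\{\operatorname{Re}a,0\}$. The formula $1-|\varphi_a(t)|^2=(1-|a|^2)(1-t^2)/|1-at|^2$ shows that
\begin{equation}\label{plus}
|B^+|\le|B|\quad\text{on }[0,1).
\end{equation}
If $B$ has a zero outside $[0,1)$, the inequality is strict wherever $B^+\ne0$.

We write $\langle h,g\rangle=\sum\widehat h(k)\widehat g(k)$. By Fefferman's theorem, $\|h\|_{BMOA}$ is comparable to the norm of $\langle h,\cdot\rangle$ on $H^1$. Together with Carleson's theorem, this gives, for complex measures $\sigma$ on $\D$,
\begin{equation}\label{Cauchy}
\Big\|\int\frac{d\sigma(w)}{1-wz}\Big\|_{BMOA}\lesssim\N(|\sigma|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The lower estimate.} Apply Lemma~\ref{Borsuk} with $G_x(z)=z\overline{B_x(\bar z)}$. We obtain $B\in\Bl_n$ and $f\in BMOA$ such that $f=B\ell_B$ on $[0,1)$ and $\|\h_\mu f\|_\B\lesssim\min\{c_n,d_n\}$. Take $\widetilde B$ and $F$ from Lemma~\ref{damp}. For $0\le a<1$, the function $g=Fk_a^2$ satisfies
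$$|g(0)|+\int_\D|g'|\,dA\le1+\int_\D|F'||k_a|^2dA+\int_\D\frac{2(1-a^2)}{|1-az|^3}\,dA\lesssim1.$$
By the duality theorem for the Bloch space \cite{ACP},
$$\|\h_\mu f\|_\B\gtrsim|\langle\h_\mu f,g\rangle|=\int BF\,\ell_B\,k_a^2\,d\mu\ge\frac1{1-a^2}\int_{[a,1)}|\widetilde B|^2\ell_{\widetilde B}\,d\mu.$$
Thus $\N_n(\mu)\lesssim\min\{c_n,d_n\}$.

\smallskip
\emph{The upper estimate.} It is enough to treat $a_n$ with $X=\B$ and $Y=BMOA$. By homogeneity and \eqref{plus}, suppose that $B_0\in\Bl_n$ has its zeros in $[0,1)$ and $\N(|B_0|^2\ell_{B_0}d\mu)\le1$. We must show that $a_n\lesssim1$. If $B_0$ is constant, this follows from \eqref{Cauchy} and $|f|\lesssim\|f\|_\B\,\ell_{B_0}$. Assume that it is not.

Let $0<\e<1$ be an absolute constant, to be chosen below. Put
$$E=\{t\in[0,1):|B_0(t)|\le\e\},\qquad\mu_1=\mu|_E,\qquad\mu_2=\mu-\mu_1.$$
Then $E$ is compact and nonempty, and $\N(\ell_{B_0}d\mu_2)\le\e^{-2}$.

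\smallskip
\emph{Step 1.} We find $B\in\Bl_n$ with zeros in $[0,1)$ such that
\begin{equation}\label{step1}
|B|\le\tfrac15\text{ on }E,\qquad\N(|B|^2d\mu_1)\lesssim1,\qquad\Big|\int Bg\,d\mu_1\Big|\lesssim\|g\|_1\quad(g\in H^1).
\end{equation}
To obtain the first property without increasing the degree, we add point masses before applying Theorem~\ref{AAK}. Let $W$ be a maximal subset of $E$ whose points are at mutual $\rho$-distance at least $1/10$. Set
$$\lambda=\e^{-2}\sum_{w\in W}(1-w^2)\delta_w,\qquad\tau=\mu_1+\lambda.$$
Since $W$ is a separated subset of $[0,1)$, we have $\N(\lambda)\le C\e^{-2}$ and $\N(|B_0|^2d\tau)\le C$, with $C$ independent of $\e$. Take $s$ and $B$ from Theorem~\ref{AAK}. The min-max principle, applied with the subspace $B_0H^2$, gives $s\le C_0$, with $C_0$ independent of $\e$. The choice $g(z)=u(z)\overline{(Bu)(\bar z)}$ gives
\begin{equation}\label{quad}
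\int|Bu|^2d\tau\le s\|u\|_2^2,\qquad u\in H^2.
\end{equation}

If $s=0$, then $B$ and $B^+$ vanish on the support of $\tau$, and we replace $B$ by $B^+$. If $s>0$, the min-max principle gives a unit vector $u$ with $\int|B^+u|^2d\tau\ge s$. By \eqref{quad} and the strict form of \eqref{plus}, the zeros of $B$ then lie in $[0,1)$. (Compare \cite{BPS}.)

Taking $u=k_w$ in \eqref{quad} yields $|B(w)|^2\le C_0\e^2$ for $w\in W$. Fix $\e$ so that $C_0\e^2\le1/100$. By the Schwarz--Pick lemma, $|B|\le1/5$ on $E$. The other two properties in \eqref{step1} follow from \eqref{quad}, Theorem~\ref{AAK} and $\N(\lambda)\lesssim1$.

\smallskip
\emph{Step 2.} We find a complex measure $\sigma$ carried by $\{|B|\le1/2\}$, with $\N(|\sigma|)\lesssim1$, such that
\begin{equation}\label{sweep}
\int G\,d\mu_1=\int G\,d\sigma\qquad\text{whenever }G/B\in\hol(\D).
\end{equation}
Let $\phi(z)=\int\frac{d\mu_1(t)}{z-t}$, so that $\int Bg\,d\mu_1=\frac1{2\pi i}\int_{\partial\D}gB\phi\,d\zeta$. By \eqref{step1} and the duality $(H^1)^*=L^\infty/H^\infty$, there is $q\in H^\infty$ such that $\Psi=B^2\phi-Bq$ satisfies $|\Psi|\lesssim1$ a.e.\ on $\partial\D$. Put
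$$K_z(\zeta)=\frac{1-|z|^2}{(\zeta-z)(1-\bar z\zeta)},\qquad\text{so that}\qquad|K_z|=\frac{|k_z|^2}{|\varphi_z|}.$$
For $z\in\D\setminus E$, the residue theorem gives
$$\Psi(z)=\frac1{2\pi i}\int_{\partial\D}\Psi K_z\,d\zeta-\int B^2K_z\,d\mu_1.$$
If $|B(z)|\ge1/3$ and $t\in E$, then $|\varphi_z(t)|\ge\rho(B(z),B(t))\ge1/7$. Hence $|\Psi(z)|\lesssim1$ for such $z$, by \eqref{step1}.

If $G/B$ is analytic, so is $Gq/B$. Therefore, for all but finitely many $r\in(1/3,1/2)$,
$$\int G\,d\mu_1=\frac1{2\pi i}\int_{|B|=r}G\phi\,dz=\frac1{2\pi i}\int_{|B|=r}G\,\frac{\Psi}{B^2}\,dz.$$
Averaging over $r$ gives \eqref{sweep}, with $d|\sigma|\lesssim|B'|\,dA$ by the coarea formula. Lemma~\ref{damp} shows that $\N(|\sigma|)\lesssim1$.

\smallskip
\emph{Step 3.} Let $V=\{f\in\B:f/B\in\hol(\D)\}$, a subspace of codimension at most $n$. Let $f\in V$ and $\|f\|_\B\le1$. By Lemma~\ref{real}(ii), $|f|\lesssim1$ on $\{|B|\le1/2\}$, and in particular on $E$. Apply Lemma~\ref{real}(i) to $zB_0$ with $\delta=\e/2$. It shows that each $t\in[0,1)$ is within distance $C\ell_{B_0}(t)$ of $E\cup[0,1/2]$. Thus $|f(t)|\lesssim\ell_{B_0}(t)$.

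The maps $f\mapsto f\in L^\infty(|\sigma|)$ and $f\mapsto f/\ell_{B_0}\in L^\infty(\mu_2)$ therefore have norms at most $C$ on $V$. Since $L^\infty$ spaces of finite measures are injective \cite[\S4.3]{AK}, they extend to operators $R_1,R_2$ on $\B$ with norms at most $C$. Define
$$Tf(z)=\int\frac{R_1f(w)}{1-wz}\,d\sigma(w)+\int\frac{R_2f(t)}{1-tz}\,\ell_{B_0}(t)\,d\mu_2(t).$$
By \eqref{Cauchy}, $\|T\|_{\B\to BMOA}\lesssim1$. By \eqref{sweep}, $T=\h_\mu$ on $V$. Hence $\h_\mu-T$ has rank at most $n$, and $a_n\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lp}]
Write $w_I=\#I\max_Im_j$ and $\N_n=\N_n(\mu)$. We use three elementary facts. For measures on $[0,1)$, $\N(\sigma)\asymp\sup_j2^j\sigma(J_j)$. Each $J_j$ has $\rho$-diameter at most $1/2$. For $t\in J_j$ and $t'\in J_i$, $\beta(t,t')=|j-i|\log2+O(1)$.

Suppose that $\sum w_I^p<\infty$, and let $\e>0$. Let $B$ have one zero in $J_{\min I}$ for each $I$ with $w_I>\e$, and $\lceil\log_2(m_j/\e)\rceil$ further zeros in $J_j$ whenever $m_j>\e$. Note that $\ell_B(t)\lesssim1+\beta(t,a)$ for each zero $a$ of $zB$.

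We claim that $m_j|B|^2\ell_B\lesssim\e$ on $J_j$. This is clear if $m_j>\e$. Otherwise, consider the smallest $I\ni j$ with $\#I\,m_j>\e$. If it exists, then $\ell_B\lesssim\#I\le2\e/m_j$ on $J_j$. If not, then $jm_j\le2\e$, while $\ell_B\lesssim j$ on $J_j$. This proves the claim, and so
$$\#\{n:\N_n>C\e\}\le\deg B=\#\{I:w_I>\e\}+\sum_{m_j>\e}\lceil\log_2(m_j/\e)\rceil.$$
Integration against $\e^{p-1}d\e$ gives $\sum\N_n^p\lesssim\sum w_I^p$.

Conversely, suppose that $\sum\N_n^p<\infty$. For $k\ge0$ let $\e_k=\N_{2^k-1}$, and let $B_k$ be a minimizer with zeros in $[0,1)$. Let $Z_k$ consist of $0$ and of those $j$ for which $\inf_{J_j}|B_i|\le1/2$ for some $i\le k$. Then $Z_0=\{0\}$. Also $\#Z_k\lesssim2^k$, because $\sum_j\sup_{J_j}(1-|\varphi_a|^2)\lesssim1$ for $a\in[0,1)$. Lemma~\ref{real}(i), applied to $zB_k$ with $\delta=1/4$, gives $\dist(j,Z_k)\lesssim\ell_{B_k}$ on $J_j$. Hence
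$$m_j\dist(j,Z_k)\lesssim\e_k,\qquad j\ge1,\ k\ge0.$$

For each $I$ with $w_I>0$, fix $j\in I$ at which $m_j$ is largest, and let $\theta\in[1/2,1]$. We have $\dist(j,Z_0)\ge\#I$ and $\dist(j,Z_k)\to0$. So there are $k$ and $i\in Z_{k+1}\setminus Z_k$ with
\begin{equation}\label{theta}
|j-i|<\theta\,\#I\le\dist(j,Z_k).
\end{equation}
Put $D=\dist(i,Z_k)$. Then $D\le2\dist(j,Z_k)$, and consequently $w_I\lesssim\e_k\min\{1,\#I/D\}$.

For fixed $k,i,I$, the set of $\theta$ satisfying \eqref{theta} has measure at most $D/\#I$. For fixed $k,i$, it is nonempty for at most three sets $I$ of each size. Integrating in $\theta$, we obtain
$$\sum_Iw_I^p\lesssim\sum_k\sum_{i\in Z_{k+1}\setminus Z_k}\e_k^p\sum_{l\ge0}\min\Big\{\frac{2^{lp}}{D^p},\frac D{2^l}\Big\}\lesssim\sum_k2^k\e_k^p\lesssim\sum_n\N_n^p.$$
Theorem~\ref{main} completes the proof.
\end{proof}

\section{Arbitrary Hankel matrices on $BMOA$}\label{sec3}

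We now allow any complex sequence $\eta$ for which $\h=\h_\eta$ is bounded on $BMOA$. Then $\h(1)\in BMOA$, so $\Lambda(g)=\sum\eta_k\widehat g(k)$ extends to a bounded functional on $H^1$. Thus $\h$ is bounded on $H^2$, and $\langle\h u,v\rangle=\Lambda(uv)$ for $u,v\in H^2$. Define
$$\M_n(\eta)=\inf_{B\in\Bl_n}\ \sup_{a\in\D}\ \ell_B(a)\,\|\h(Bk_a)\|_2.$$

\begin{theorem}\label{general}
Let $\h=\h_\eta$ be bounded from $BMOA$ into itself. For every $n\ge0$:
\begin{itemize}
\item[(i)] $\displaystyle c_n(\h)\asymp\inf_{B\in\Bl_n}\big\|\h|_{BMOA\cap BH^2}\big\|\asymp\M_n(\eta)$.
\item[(ii)] $a_{73n}(\h)\lesssim\M_n(\eta)\lesssim d_n(\h)\le a_n(\h)$.
\end{itemize}
\end{theorem}

Part (i) says that, up to an absolute constant, the best subspace of codimension $n$ is given by $n$ zeros, just as in $H^2$. We have not tried to optimize the number $73$, and we do not claim that it can be replaced by $1$.

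For $f\in H^2$ and $b=z\h f$, comparison of coefficients gives $\h(fk_a)(z)=\sqrt{1-|a|^2}\,\frac{b(z)-b(\bar a)}{z-\bar a}$. Hence
\begin{equation}\label{kernel}
\|\h(fk_a)\|_2=\|(b-b(\bar a))k_{\bar a}\|_2.
\end{equation}
In particular, $\M_0(\eta)<\infty$ is a form of the condition in \cite{JPS, PV}. Put
$$[f]=\sup\{|\Lambda(fg)|:g\in H^2,\ \|g\|_1\le1\}.$$
Since $\|zh\|_\star\asymp\|h\|_{BMOA}$, Fefferman's theorem and \eqref{kernel} give Bonsall's well-known test
\begin{equation}\label{test}
[f]\asymp\|\h f\|_{BMOA}\asymp\sup_a\|\h(fk_a)\|_2.
\end{equation}
It is also clear that $[Ff]\le\|F\|_\infty[f]$, and that $\|\h(fu)\|_2\le[f]\,\|u\|_2$ when $f,u\in H^2$ and one of them is bounded.

In Section~\ref{sec2} we used an analytic function equal to $\overline B$ on $[0,1)$. No such function exists on the whole disc. The next lemma provides a set which is thin enough to interpolate $\overline B$ with little loss, and yet large enough to control $B$. Part (i) is a quantitative form of a property of thin sequences found by Dyakonov and Nicolau \cite{DN}. Its proof borrows Earl's device of moving the zeros \cite{Ea} and the argument of Hoffman's lemma \cite[Chapter~X]{Gar}. For $\|F\|_\infty\le1$ we write $u_F=\frac12\log(1/|F|)$.

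\begin{lemma}\label{net}
There is an absolute constant $\e_0>0$ with the following property. For each finite set $\Omega\subset\D$ and each function $\e:\Omega\to(0,\e_0]$ there is $W\subset\Omega$ such that:
\begin{itemize}
\item[(i)] If $|x_w|\le1-\e(w)^{1/5}$ for $w\in W$, there is $G\in H^\infty$ with $\|G\|_\infty\le1$ and $G(w)=x_w$ on $W$.
\item[(ii)] If $\Theta$ is a finite Blaschke product and $u_\Theta\ge\e$ on $W$, then $u_\Theta\ge\e^4$ on $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\tanh u_F=e^{-\beta(0,F)}$, the Schwarz--Pick lemma gives $\tanh u_F(z)\le e^{\beta(z,w)}\tanh u_F(w)$. In particular,
\begin{equation}\label{Harnack}
u_F(z)\le2e^{\beta(z,w)}u_F(w)\qquad\text{if the right side is at most }1.
\end{equation}
Let $g(z,w)=u_{\varphi_w}(z)$, so that $\tanh g=e^{-\beta}$, and put $U_A=\sum_{w\in A}g(\cdot,w)$. Choose $W\subset\Omega$ to maximize
$$\sum_{w\in W}\e(w)-\frac12\sum_{v,w\in W,\ v\ne w}g(v,w).$$
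Removing, adding or exchanging one point shows that, for $w\in W$ and $a\in\Omega\setminus W$,
\begin{equation}\label{Fekete}
U_{W\setminus\{w\}}(w)\le\e(w),\quad U_W(a)\ge\e(a),\quad U_{W\setminus\{w\}}(a)\ge\e(a)-\e(w).
\end{equation}

Suppose that $A\subset W$ and $\e\le\delta\le\e_0$ on $A$. For $w\in A$ let $\Delta_w=\{z:e^{-\beta(z,w)}>\sqrt\delta\}$. Then
\begin{equation}\label{Hoffman}
U_{A\setminus\{w\}}\le2\sqrt\delta\ \text{ on }\overline{\Delta_w},\qquad U_A\le4\sqrt\delta\ \text{ outside }\bigcup_{w\in A}\Delta_w.
\end{equation}
The first bound follows from \eqref{Harnack} and \eqref{Fekete}. The second follows from the first by the maximum principle, since $g(\cdot,w)\le2\sqrt\delta$ on $\partial\Delta_w$.

\smallskip
(i) For $y$ in the polydisc $\{|y_v|\le1-2\e(v)^{1/4},\ v\in W\}$, put $b_v=\varphi_{y_v}\circ\varphi_v$. Then $b_v(v)=y_v$, and the zero $\zeta_v$ of $b_v$ satisfies $e^{\beta(v,\zeta_v)}\le\e(v)^{-1/4}$. Fix $w\in W$. For $v\ne w$ we have $g(w,v)\le\e(v)$, so \eqref{Harnack} gives
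$$g(w,\zeta_v)\le2\e(v)^{-1/4}g(w,v).$$
By \eqref{Fekete}, the sum of these terms over $\e(v)>\e(w)$ is at most $2\e(w)^{3/4}$.

For $\delta=2^{-k}\e(w)$, $k\ge0$, consider $A=\{v\in W\setminus\{w\}:\delta/2<\e(v)\le\delta\}$. The point $w$ lies in no $\Delta_v$, $v\in A$, because $e^{-\beta(w,v)}\le g(w,v)\le\delta$. By \eqref{Hoffman}, the sum over $A$ is at most $C\delta^{1/4}$. Summing over $k$, we see that $P_w(y)=\prod_{v\ne w}b_v(w)$ satisfies
$$|P_w(y)|\ge1-C\e(w)^{1/4}.$$
If $\e_0$ is small, the continuous map $y\mapsto(x_w/P_w(y))_{w\in W}$ therefore sends the polydisc into itself. It has a fixed point by Brouwer's theorem, and the corresponding product $G=\prod b_v$ is as required.

\smallskip
(ii) Let $a\in\Omega\setminus W$. Put $\delta=\e(a)^2/100$, $A=\{w\in W:\e(w)\le\delta\}$ and $A'=W\setminus A$. Combine \eqref{Hoffman} with the third inequality in \eqref{Fekete} if $a$ lies in some $\Delta_w$, and with the second otherwise. In both cases $U_{A'}(a)\ge\e(a)/2$.

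On the discs $\{\beta(\cdot,w)\le\log2\}$, $w\in A'$, we have $u_\Theta\ge\frac12\tanh\delta\ge\delta/4$. On their boundaries, $U_{A'}\le\frac12\log3+4\e_0\le1$. Since $u_\Theta$ is superharmonic and nonnegative, $u_\Theta\ge\frac\delta4\min\{1,U_{A'}\}$ throughout $\D$. Thus $u_\Theta(a)\ge\e(a)^3/800\ge\e(a)^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We assume that $\eta\ne0$ and prove three estimates.

\smallskip
\emph{Step 1: $\M_n\lesssim\min\{c_n,d_n\}$.} By homogeneity, suppose that $\min\{c_n,d_n\}\le1$. Define
$$\gamma(a)=\sup\big\{\|\h(Fk_a)\|_2:\ \|F\|_\infty\le1,\ [F]\le1\big\}.$$
Then $\gamma\le1$. Also $\gamma>0$, as we see from \eqref{kernel} with $F$ a small constant. The identity $f(a)Fk_a=Ffk_a-F(f-f(a))k_a$ gives
\begin{equation}\label{key}
|f(a)|\,\gamma(a)\le[f]+\|f\|_\star,\qquad f\in BMOA.
\end{equation}
By \eqref{test}, there is an absolute constant $C_1\ge1$ such that the function supplied by Lemma~\ref{Borsuk} satisfies $[f_x]+\|f_x\|_\star\le C_1$, whatever the family $G_x$ is. Fix an absolute constant $M>10C_1$ with $e^{-M}\le\e_0$, and put $\e(a)=e^{-M/\gamma(a)}$.

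Let $\Omega\subset\D$ be finite, and take $W$ from Lemma~\ref{net}. Let $G_x$ be the function of least norm with
$$G_x(w)=(1-\e(w)^{1/5})\,\overline{wB_x(w)},\qquad w\in W.$$
By Theorem~\ref{Pick} and Lemma~\ref{net}(i), this family is odd and continuous, and $\|G_x\|_\infty\le1$. Choose $x$ by Lemma~\ref{Borsuk}, and write $f=f_x$, $B=B_x$, $\Theta=zB$. Since $\operatorname{Re}(f/B)\ge1-\log2$, we have $[B]\le4[f]\le4C_1$. By the definition of $\gamma$,
\begin{equation}\label{gam}
\|\h(Bk_a)\|_2\le4C_1\gamma(a),\qquad a\in\D.
\end{equation}

Suppose that $u_\Theta(w)<\e(w)$ for some $w\in W$. Then $|B(w)|\ge1/2$, and
$$0<1-\Theta(w)G_x(w)\le\e(w)^{1/5}+4\e(w)\le e\,\e(w)^{1/5}.$$
Hence $|f(w)|\ge M/(10\gamma(w))$, contrary to \eqref{key}. So Lemma~\ref{net}(ii) applies. It gives $1-|\Theta|^2\ge\e^4$, and thus $\ell_B\le5M/\gamma$, on $\Omega$. By \eqref{gam},
$$\ell_B(a)\|\h(Bk_a)\|_2\le20MC_1,\qquad a\in\Omega.$$
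Let $\Omega$ increase to a countable dense subset of $\D$, and take a limit point in $\Bl_n$ of the corresponding products. The inequality passes to the limit by weak lower semicontinuity, and then to all $a$ by continuity.

\smallskip
In the remaining steps we suppose that $B\in\Bl_n$ and
\begin{equation}\label{hyp}
\ell_B(a)\|\h(Bk_a)\|_2\le1,\qquad a\in\D.
\end{equation}
Then $[B]\lesssim1$, by \eqref{test}.

\smallskip
\emph{Step 2: $\|\h|_{BMOA\cap BH^2}\|\lesssim1$.} Let $f=Bg$ with $\|f\|_{BMOA}\le1$, and put $\Theta=zB$. Then $\|\Theta g\|_\star\lesssim1$, and $\|g\|_\star\le1$ by \eqref{Garsia}. Fix $a\in\D$, put $w=\Theta(a)$, and let $\omega_a$ be harmonic measure at $a$. We have
$$g(a)(\Theta-w)=\big(\Theta g-wg(a)\big)-\Theta\,(g-g(a)).$$
By the John--Nirenberg inequality, the right side has norm at most $Cp$ in $L^p(\omega_a)$, $p\ge2$. Since $\Theta$ carries $\omega_a$ to $\omega_w$,
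$$\int|\Theta-w|^p\,d\omega_a=(1-|w|^2)\int|1-\bar w\zeta|^{p-2}\,d\omega_0(\zeta)\ge1-|w|^2.$$
The choice $p=2\ell_B(a)$ gives $|g(a)|\lesssim\ell_B(a)$. Consequently,
$$\|\h(fk_a)\|_2\le|g(a)|\,\|\h(Bk_a)\|_2+[B]\,\|g\|_\star\lesssim1,$$
and \eqref{test} applies. Together with Step 1, this proves (i).

\smallskip
\emph{Step 3: $a_{73n}\lesssim1$.} By Step 2 we may assume that $n\ge1$. Extend $\Lambda|_{BH^1}$ to a functional $\Lambda_1$ on $H^1$ of norm at most $C$, and let $\h_1$ be its Hankel matrix. Then $\|\h_1k_a\|_2\lesssim1$, and \eqref{hyp} gives
$$|B(a)|\,\|\h_1k_a\|_2\le\ell_B(a)^{-1}+C\sqrt{1-|B(a)|^2}.$$
Hence $\|\h_1k_a\|_2\lesssim1/\ell_B(a)$ for all $a$. Put
$$b(z)=\sum_k\overline{\Lambda_1(z^k)}z^{k+1},\qquad d\sigma=|b'|^2\log\tfrac1{|z|}\,dA,$$
and let $T(I)=\{z\in S(I):1-|z|>|I|/2\}$. By \eqref{kernel} and the Littlewood--Paley identity,
\begin{equation}\label{box}
\sigma(S(I))\lesssim|I|\,\ell_B(a)^{-2},\qquad a\in T(I),
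\end{equation}
and, for $f\in BMOA$ and every polynomial $g$,
\begin{equation}\label{LP}
\Lambda_1(fg)=2\int_\D\big(f'\,zg+f\,(zg)'\big)\,\overline{b'}\,\log\tfrac1{|z|}\,dA.
\end{equation}

We shall construct a measurable function $Uf$ on $\D$, depending linearly on the values of $f$ at no more than $72n$ points, such that
\begin{equation}\label{U}
\N(|f-Uf|^2d\sigma)\lesssim\|f\|_\star^2.
\end{equation}
This suffices. Indeed, replace $f\,(zg)'$ by $(f-Uf)(zg)'$ in \eqref{LP}. The first term is at most $C\|f\|_\star\|g\|_1$, because $|f'b'|\log\frac1{|z|}\,dA$ has Carleson norm at most $C\|f\|_\star$. With $G=zg$, the second is at most
$$2\Big(\int|G||f-Uf|^2d\sigma\Big)^{1/2}\Big(\int\frac{|G'|^2}{|G|}\log\tfrac1{|z|}\,dA\Big)^{1/2}\lesssim\|f\|_\star\|g\|_1,$$
by \eqref{U} and the Hardy--Stein identity. The new form thus defines an operator of norm at most $C$ on $BMOA$. It agrees with $\h$ on the functions $f\in BH^2$ with $Uf=0$, which form a subspace of codimension at most $73n$.

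\smallskip
\emph{Construction of $U$.} Let $\mathcal D_1$ be the family of dyadic arcs, and $\mathcal D_2$ its rotation by $2\pi/3$. Regard $\mathcal D_i$ as a binary tree with graph distance $\dist_i$. For $z\in\D$, let $I_i(z)$ be the arc $I\in\mathcal D_i$ with $z\in T(I)$. Put
$$P_i(I)=\sum_w2^{-\dist_i(I,I_i(w))},$$
where $w$ runs over the zeros of $zB$, with multiplicity. Every arc is contained in an arc of $\mathcal D_1\cup\mathcal D_2$ of comparable length \cite{Mei}. Any two points $z,w$ lie in a square $S(J)$ with $|J|\lesssim|1-\bar zw|$. It follows that
\begin{equation}\label{pot}
1-|zB(z)|^2\le\sum_w(1-\rho(z,w)^2)\lesssim P_1(I_1(z))+P_2(I_2(z)).
\end{equation}

At most $9(n+1)$ arcs satisfy $P_i\ge1$. To see this, embed $\mathcal D_i$ in the $3$-regular tree, extend $P=P_i$ by the same formula, and put $Q=\min\{P,1\}$. Both functions are square summable. The adjacency operator $\mathcal A$ of this tree has norm $2\sqrt2$ \cite{Ke}, and $(3-\mathcal A)P=\frac32\sum_w\delta_{I_i(w)}$. Summing over the edges,
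$$(3-2\sqrt2)\|Q\|_{\ell^2}^2\le\sum(\nabla Q)^2\le\sum\nabla P\,\nabla Q\le\tfrac32(n+1),$$
which gives the assertion.

Mark the arcs with $P_i\ge1$, and the smallest common ancestor of each pair of them. The marked set contains the root and is closed under taking smallest common ancestors. It has at most $18(n+1)\le36n$ elements. Let $D_i(I)$ be the distance from $I$ to it.

A connected component of unmarked arcs has at most two marked neighbours, one above and one below. So if $I$ is unmarked, the paths from $I$ to the arcs $I_i(w)$ leave its component through at most two arcs. These are at distance at least $D_i(I)-1$ from $I$, and $P_i<1$ at them. Hence $P_i(I)\le4\cdot2^{-D_i(I)}$. By \eqref{pot}, we can split $\D$ into Borel sets $E_1,E_2$ with
\begin{equation}\label{good}
D_i(I_i(z))\lesssim\ell_B(z),\qquad z\in E_i.
\end{equation}
Fix points $z_I\in T(I)$. Let $I^*$ be the marked arc nearest to $I$ in its tree, ties being broken by a fixed ordering of the marked arcs. Define
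$$Uf(z)=f(z_{I^*})\qquad\text{for }z\in E_i,\ I=I_i(z).$$

\emph{Proof of \eqref{U}.} Let $\|f\|_\star\le1$. Fix $i$, and write $\sigma_i=\sigma|_{E_i}$ and $D=D_i$. It is enough to test the squares $S(I)$ with $I\in\mathcal D_i$. We first check that
\begin{equation}\label{boxD}
\sigma_i(S(I))\lesssim|I|\,(1+D(I))^{-2}.
\end{equation}
Cover $E_i\cap S(I)$ by the squares $S(J)$, where $J$ runs over the maximal dyadic arcs in $I$ for which $T(J)$ meets $E_i$. By \eqref{box} and \eqref{good}, $\sigma(S(J))\lesssim|J|(1+D(J))^{-2}$. Let $k=\lfloor D(I)/2\rfloor$. At most one descendant of $I$ of generation $k$ contains a marked arc, and every $J$ not contained in such a descendant has $D(J)\ge k$. So the sum over $J$ is at most $C|I|((1+k)^{-2}+2^{-k})$. This proves \eqref{boxD}.

Carleson's theorem, applied to $(f-f(z_I))k_{z_I}$, gives $\int_{S(I)}|f-f(z_I)|^2d\sigma\lesssim|I|$. Also $|f(z_I)-f(z_{I^*})|\lesssim D(I)$. By \eqref{boxD},
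\begin{equation}\label{piece}
\int_{S(I)}|f-f(z_{I^*})|^2d\sigma_i\lesssim|I|,\qquad I\in\mathcal D_i.
\end{equation}

Divide the unmarked arcs into maximal connected families on which $I^*$ is constant. The top arc $J$ of a family has a child containing no marked arc. This child and all its descendants belong to the family. Such children are therefore disjoint for different families, and the top arcs contained in any $I$ satisfy $\sum|J|\le2|I|$.

Now split $S(I)$ into the sets $T(J)$, $J\subset I$. If $J$ is marked, then $|f-Uf|\lesssim1$ on $T(J)\cap E_i$, so the marked arcs contribute at most $C|I|$. Apply \eqref{piece} with $I$ to the family containing $I$, if there is one, and with its top arc to each of the other families. We obtain $\int_{S(I)}|f-Uf|^2d\sigma_i\lesssim|I|$. This proves \eqref{U} and the theorem.
\end{proof}

\end{document}
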